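\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.} {\itshape #2}\par\medskip}

\title{On Lengths of Simplicial Walks and Faster Canonizations for Graph Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Lengths of Simplicial Walks and Faster Canonizations}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Homomorphism counts from graphs of pathwidth at most $k$ define a relaxation of graph isomorphism.
\v{C}ern\'y [LATIN 2026] described this relaxation by numbers of colored simplicial walks.
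For graphs on $n$ vertices, he computed a canonical form of $O(n^{2k})$ rationals with $O(n^{3k})$ arithmetic operations, and asked whether walks shorter than order $n^k$ always suffice.

For every $k\ge2$, we compute a canonical form deterministically with $O(n^{\omega k})$ operations, where $\omega$ is any constant above the matrix multiplication exponent, which is at most $9/4$.
The reason is that symmetric transition matrices obey a three-term recurrence.
Given a random seed, we also compute a canonical form of the optimal size $O(n^2)$ bits with $\Ot(n^{2k+\omega})$ bit operations.

Finally, we answer the question in the negative for every $k\ge1$.
The shortest separating walks have length $\Theta(n^k)$ in the worst case, and the smallest separating graph of pathwidth at most $k$ has $\Theta(n^k)$ vertices.
The previous bounds on the latter number were $\Omega(n^{k/2})$ and $O(n^{k+1})$.
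\end{abstract}

\section{Introduction}

A graph invariant becomes a practical tool once it can be written down and computed.
For homomorphism counts neither is automatic, because they range over infinite classes of graphs.
Counts from all graphs determine the isomorphism type~\cite{Lov67}.
Counts from graphs of treewidth at most $k$ carry the same information as the $k$-dimensional Weisfeiler--Leman algorithm ($k$-WL)~\cite{Dvo10,DGR18}, whose colors provide a finite description.

The class $\Pk$ of graphs of pathwidth at most $k$ is the linear counterpart, and corresponds to a counting logic with restricted conjunction~\cite{MS24}.
\v{C}ern\'y~\cite{Cer26} described the counts over $\Pk$ by numbers of \emph{$h$-colored $k$-simplicial walks} with $h=1$; larger $h$ allow more rounds of $k$-WL in the colors.
His Theorem~2 represents these numbers canonically in size $O(kn^{2k})$ and time $O(kn^{3k})$.
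To our knowledge this is the best bound so far, even for comparing two graphs.
His paper closes by asking whether the associated simplicial walk refinement (SW) stabilizes in fewer than order $n^k$ steps.

We improve the time and the size, and we answer the question.
Call two graphs \emph{walk-equivalent} if they have the same numbers of $h$-colored $k$-simplicial walks (Definition~\ref{def:walk}), and \emph{$\Pk$-equivalent} if they have the same homomorphism counts over $\Pk$.
Throughout, $k$ and $h$ are fixed and hidden constants may depend on them.
We let $\omega\in(2,3]$ be any constant for which a bilinear algorithm over $\mathbb Q$ multiplies $n\times n$ matrices with $O(n^\omega)$ operations.
Every $\omega>9/4$ qualifies~\cite{OAI26,DLSW26}.

Firstly, we speed up the deterministic canonization.

\newcommand{\ThmCanon}{Let $k\ge2$ and $h\ge1$.
For walk equivalence, and likewise for $\Pk$-equivalence, a deterministic algorithm maps every graph $G$ on $n$ vertices to a list $\mathcal I(G)$ of $O(n^{2k})$ rationals, using $O(n^{\omega k})$ arithmetic operations, such that $\mathcal I(G)=\mathcal I(H)$ if and only if $G$ and $H$ are equivalent.}
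\begin{theorem}\label{thm:canon}\ThmCanon\end{theorem}

Like the analysis in~\cite{Cer26}, this theorem charges unit cost for an operation on rationals.
All numbers that occur have polynomially many bits.

Secondly, a shared random seed makes the representation as short as it can be.
Here we count bit operations.

\newcommand{\ThmSeed}{Let $k\ge2$, $h\ge1$, and let $n$ be sufficiently large.
For either equivalence there are maps $f$ and $g$ on $n$-vertex graphs, depending on a random seed, that agree on equivalent graphs for every seed and satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item The value $f(G)$ has $O(\log n)$ bits and is computable with $\Ot(n^{2k+\omega-2})$ bit operations. Each inequivalent pair is separated with probability at least $1-1/n$.
\item The value $g(G)$ has $O(n^2)$ bits and is computable with $\Ot(n^{2k+\omega})$ bit operations. With probability at least $1-2^{-n}$, all inequivalent pairs are separated at once.
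\end{enumerate}
Any map that separates all inequivalent pairs needs $\Omega(n^2)$ bits.}
\begin{theorem}\label{thm:seed}\ThmSeed\end{theorem}

\begin{corollary}
For $k\ge2$ and $\varepsilon>0$, homomorphism indistinguishability over $\Pk$ is decidable deterministically with $O(n^{9k/4+\varepsilon})$ arithmetic operations, and with one-sided error in $O(n^{2k+1/4+\varepsilon})$ bit operations.
\end{corollary}

Thirdly, we determine which walks and which graphs are needed.

\newcommand{\ThmLength}{Let $k,h\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Two $n$-vertex graphs that are not walk-equivalent differ in the number of walks of some color of length $O(n^k)$. If they are not $\Pk$-equivalent, they differ in the homomorphism count from a graph in $\Pk$ with at most $2n^k+k$ vertices.
\item There is $\delta>0$ such that, for all large $n$, some two $n$-vertex graphs are neither walk-equivalent nor $\Pk$-equivalent, yet agree on all walk colors of length at most $\delta n^k$ and on all graphs in $\Pk$ with at most $\delta n^k$ vertices.
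\end{enumerate}}
\begin{theorem}\label{thm:length}\ThmLength\end{theorem}

The bound for walks in (i) is already in~\cite{Cer26}, and the main content of the theorem is (ii).
Since $t$ steps of SW record the walks of length $t+1$, this refinement may need $\Omega(n^k)$ steps to separate two graphs.
In contrast, $k$-WL stabilizes after $O(n^{k-1}\log n)$ rounds for $k\ge2$~\cite{GLN23}, and after $O(n)$ rounds for $k=2$~\cite{DN26}.

\paragraph{Related work.}
Polynomial time for $\Pk$-equivalence is due to Seppelt~\cite{Sep24}, who works with homomorphism tensors~\cite{GRS22} modulo primes and bounds the order of a separating graph by $O(n^{k+1})$.
\v{C}ern\'y and Seppelt~\cite{CS26} place the problem in $\mathsf{C}_=\mathsf{L}$.
From~\cite{Cer26} we take two ideas: states of length $k+1$ can be avoided, and an involution makes the inner products of forward vectors canonical.
Orthogonalization was used to minimize automata, in cubic time, by Kiefer and Wachter~\cite{KW14}.
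Our recurrence is that of the block Lanczos method~\cite{Lan50,GU77}, applied to several matrices at once.
Theorem~\ref{thm:seed} combines random evaluation of automata, as in Kiefer et al.~\cite{KMOWW13}, with Adleman's union bound~\cite{Adl78}.

Our lower bound encodes linear equations in graphs, following Cai, F\"urer, and Immerman~\cite{CFI92} and Berkholz and Grohe~\cite{BG15}.
We count homomorphisms into such graphs by Roberson's duality argument~\cite{Rob22}.
The closest earlier bound comes from the compressed grids of Grohe, Lichter, Neuen, and Schweitzer~\cite{GLNS25}, which for $k\ge3$ need separating graphs of order $\Omega(n^{k/2})$ and are separated by grids.
Lichter and Vinall-Smeeth~\cite{LV26} record this fact and prove a $2^{\Omega(n^{k/2})}$ bound for treewidth, where branching is available.
We also reuse parts of a long grid, but arrange them as a nested counter instead of compressing periodically.
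Counters serve a similar purpose in Berkholz's bounds for narrow resolution proofs~\cite{Ber12}.

Section~\ref{sec:auto} encodes both equivalences by symmetric automata.
Sections~\ref{sec:canon}, \ref{sec:seed}, and~\ref{sec:length} prove Theorems~\ref{thm:canon}, \ref{thm:seed}, and~\ref{thm:length} in turn.
The \emph{propositions} are proved in the appendix.

\section{Preliminaries}

Graphs are finite, simple, and non-empty, and $\hom(F,G)$ is the number of homomorphisms $F\to G$.
We write $[t]=\{1,\dots,t\}$ and use $\oplus$ for symmetric difference.
The notation $\Ot$ hides factors polylogarithmic in $n$.
For a tuple $\vec u$, we obtain $\vec uv$ by appending $v$, and $\vec u[p\mapsto v]$ by putting $v$ at position $p$.

A \emph{sweep} of a set $X$ is a sequence of \emph{bags} $\emptyset=\beta_0,\dots,\beta_{2|X|}=\emptyset$, each a subset of $X$ of size at most $k+1$, in which consecutive bags differ in one element and every element enters exactly once.
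A graph is in $\Pk$ if and only if its vertex set has a sweep with every edge inside some bag.

\subsubsection{Colors and simplicial walks.}
The \emph{atomic type} $\atp(\vec u)$ records which entries of $\vec u$ are equal and which are adjacent.
The $k$-WL colors of $\vec u\in V(G)^k$ are $\chi^0(\vec u)=\atp(\vec u)$ and
\[
\chi^{r+1}(\vec u)=\Big(\chi^r(\vec u),\ \big\{\!\!\big\{\big(\atp(\vec uv),\chi^r(\vec u[1\mapsto v]),\dots,\chi^r(\vec u[k\mapsto v])\big)\mid v\in V(G)\big\}\!\!\big\}\Big).
\]
As in~\cite{Cer26}, a tuple of length $\ell\le k$ has the color $\chi(\vec u)=\chi^{k+h-\ell}(u_1,\dots,u_\ell,\dots,u_\ell)$, and a tuple of length $k+1$ has the color $\chi(\vec u)=\atp(\vec u)$.

\begin{definition}\label{def:walk}
A \emph{$k$-simplicial walk} of length $t$ is a sequence of $t$ non-empty tuples, each of at most $k+1$ distinct vertices.
The first tuple has one entry, and each later tuple arises from its predecessor by appending a vertex or deleting an entry.
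The \emph{$h$-color} of the walk lists the colors $\chi$ of its tuples and the position of each deleted entry.
\end{definition}

Definition~2 of~\cite{Cer26} does not list the positions explicitly.
The automaton there does carry them, in its letters $(a,\tau,p,b)$, and we follow that reading.
Our statements about $\Pk$ do not depend on this convention, and we prove Theorem~\ref{thm:length}(ii) with and without positions.
None of our proofs relies on a result of~\cite{Cer26}.

Let $Q$ be the set of tuples of at least $1$ and at most $k$ distinct vertices.
The \emph{palette} of $G$ is the set of colors of the tuples in $Q$.

\begin{proposition}\label{prop:colors}
Let $\vec u\in Q$.
\begin{enumerate}[label=(\roman*)]
\item The color $\chi(\vec u)$ determines the length and atomic type of $\vec u$, the degrees of its entries, and the number of vertices $v$ with any given $\atp(\vec uv)$.
\item The color $\chi(\vec u)$ determines the color of every given rearrangement of $\vec u$.
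\item In time $\Ot(n^{k+1})$ one can compute $\chi$ on $Q$, an injective code $\pi(G)$ of the palette with $O(n^{k+1}\log n)$ bits, and a numbering of the palette by consecutive positive integers. The code and the numbering depend only on the palette.
\end{enumerate}
\end{proposition}

\subsubsection{Symmetric automata.}
A \emph{symmetric automaton} with $N$ states assigns a symmetric integer $N\times N$ matrix $M(a)$ to each letter $a$ of an ordered alphabet $\Sigma$.
Put $M(a_1\cdots a_t)=M(a_1)\cdots M(a_t)$ and let $\alpha$ be the all-one row vector.
The \emph{series} of the automaton is $s(w)=\alpha M(w)\alpha^\top$.
We need the following classical fact.

\begin{lemma}\label{lem:short}
If two automata with at most $N$ states have different series, then the series differ on a word of length less than $2N$.
\end{lemma}
\begin{proof}
The span of the vectors $(\alpha M(w),\alpha'M'(w))$ with $|w|\le t$ grows strictly with $t$ until it becomes constant, and has dimension between $1$ and $2N$.
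The difference of the two series is a linear function of these vectors.
\qed\end{proof}

\section{Symmetric Automata for Walks and Homomorphisms}\label{sec:auto}

This section gives one automaton for each equivalence.
Both have $O(n^k)$ states and an alphabet of constant size.
In particular, all colors are packed into a single letter.

\begin{definition}
The \emph{walk automaton} of $G$ has the states $Q$ and these letters.
\begin{itemize}
\item $C$ is diagonal, and its entry at $\vec u$ is the number assigned to $\chi(\vec u)$.
\item $S_p$, for $1\le p<k$, swaps the entries $p$ and $p+1$ and fixes shorter tuples.
\item $D(\vec u,\vec v)=1$ if one of the two tuples arises from the other by appending a vertex.
\item $T_0(\vec u,\vec v)=1$ if $\vec u,\vec v$ are $k$-tuples that differ exactly in their last entries and these are non-adjacent. The letter $T_1$ is the same with adjacent last entries.
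\end{itemize}
All other matrix entries are zero.
\end{definition}

\begin{proposition}\label{prop:walk}
Two $n$-vertex graphs are walk-equivalent if and only if they have the same palette and their walk automata have the same series.
Walks of length at most $k$ determine the palette, and walks of length at most $k+2t$ determine the series on words of length $t$.
\end{proposition}

\begin{definition}
The \emph{pathwidth automaton} of $G$ has the states $V(G)^k$ and these letters, for distinct $p,q\in[k]$ and $X\subseteq[k]$.
\begin{itemize}
\item $J_p(\vec u,\vec v)=1$ if $\vec u$ and $\vec v$ agree outside position $p$.
\item $A_p(\vec u,\vec v)=1$ if, in addition, $u_pv_p\in E(G)$.
\item $E_{pq}(\vec u,\vec u)=1$ if $u_pu_q\in E(G)$.
\item $L_X(\vec u,\vec u)$ is the number of vertices adjacent to $u_p$ for all $p\in X$.
\end{itemize}
All other matrix entries are zero.
\end{definition}

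\begin{proposition}\label{prop:hom}
Every word $w$ has a graph $F_w\in\Pk$ with at most $k+|w|$ vertices such that the pathwidth automaton of any $G$ satisfies $s(w)=\hom(F_w,G)$.
Two $n$-vertex graphs are $\Pk$-equivalent if and only if these series are equal.
\end{proposition}

For $\Pk$-equivalence we let $\pi(G)$ be empty.
In both cases, then, two $n$-vertex graphs are equivalent exactly when their codes $\pi$ and their series agree.

\begin{lemma}\label{lem:apply}
Let $k\ge2$. Both automata can be set up in time $\Ot(n^{k+1})$, after which a vector can be multiplied by a letter with $O(n^{k+\omega-2})$ operations.
The entries of $\alpha M(w)$ have $O((|w|+1)\log n)$ bits.
\end{lemma}
\begin{proof}
The diagonal letters are computed directly or by Proposition~\ref{prop:colors}(iii).
All letters other than $A_p,T_0,T_1$ take $O(n^k)$ operations to apply.
For $A_p$, arrange the vector as an $n^{k-1}\times n$ matrix whose columns are indexed by the $p$-th entry, and multiply by the adjacency matrix.
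This amounts to $n^{k-2}$ square products.
For $T_1$ and $T_0$, do the same for $p=k$ with $G$ and its complement, setting the coordinates of tuples with repetitions to zero before and after.
The last claim holds because all matrices are non-negative with row sums $O(n^k)$.
\qed\end{proof}

\section{Canonization by a Three-Term Recurrence}\label{sec:canon}

In this section, we canonize arbitrary symmetric automata and then specialize to those of Section~\ref{sec:auto}.

\restate{thm:canon}{\ThmCanon}

Forward reduction compares each new vector with all earlier ones, which takes cubic time.
We group the vectors into levels by word length and keep the levels orthogonal.
By symmetry, a new vector then has to be compared with only the two preceding levels.
Narrow levels become cheap, and wide levels benefit from fast matrix multiplication.

\begin{algorithm}[ht]
\caption{Canonical form of a symmetric automaton}\label{alg:canon}
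$U_{-1}\gets$ the matrix with no rows;\quad $U_0\gets\alpha$;\quad $t\gets0$\;
\While{$U_t$ has a row}{
  $\Gamma_t\gets U_tU_t^\top$\;
  \ForEach{$a\in\Sigma$}{
    $X_{t,a}\gets U_tM(a)U_t^\top$;\quad $Y_{t,a}\gets U_tM(a)U_{t-1}^\top$\;
    $R_{t,a}\gets U_tM(a)-X_{t,a}\Gamma_t^{-1}U_t-Y_{t,a}\Gamma_{t-1}^{-1}U_{t-1}$\;
  }
  stack the matrices $R_{t,a}$ in the order of $\Sigma$\;
  $U_{t+1}\gets$ the rows of the stack that are not in the span of earlier rows\;
  $t\gets t+1$\;
}
\Return all $\Gamma_t$, $X_{t,a}$, $Y_{t,a}$ with their dimensions\;
\end{algorithm}

In Algorithm~\ref{alg:canon}, terms involving $U_{-1}$ are omitted.
Let $\Kc_t$ be the span of the vectors $\alpha M(w)$ with $|w|\le t$, and put $\Kc_t=0$ for $t<0$.
The union of these spaces is the \emph{forward space}.

\begin{lemma}\label{lem:levels}
The rows of $U_t$ form a basis of $\Kc_t\cap\Kc_{t-1}^\perp$.
Each of them is the orthogonal projection to $\Kc_{t-1}^\perp$ of a vector $\alpha M(w)$ with $|w|=t$.
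\end{lemma}
\begin{proof}
This holds for $t=0$; assume it up to $t$.
Let $u=\alpha M(w)-z$ be a row of $U_t$, where $z\in\Kc_{t-1}$.
For $x\in\Kc_{t-2}$ we have $xM(a)\in\Kc_{t-1}$, so
\[
\langle uM(a),x\rangle=\langle u,xM(a)\rangle=0.
\]
The space $\Kc_t$ is the orthogonal sum of $\Kc_{t-2}$ and the row spaces of $U_{t-1}$ and $U_t$.
Hence the two terms subtracted in $R_{t,a}$ make up the whole projection of $uM(a)$ to $\Kc_t$.
The corresponding row of $R_{t,a}$ is therefore the projection of $uM(a)$ to $\Kc_t^\perp$.
Since $zM(a)\in\Kc_t$, it is also the projection of $\alpha M(wa)$.
Finally, $\Kc_{t+1}$ is spanned by $\Kc_t$ and the rows of all $U_tM(a)$, so the rows of the stack span $\Kc_{t+1}\cap\Kc_t^\perp$.
\qed\end{proof}

The algorithm thus stops when $\Kc_{t+1}=\Kc_t$, and the rows of all $U_t$ together form a basis of the forward space.

\begin{theorem}\label{thm:general}
Two symmetric automata over $\Sigma$ have the same series if and only if Algorithm~\ref{alg:canon} returns the same output for them.
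Suppose that $\Sigma$ is fixed, there are $N$ states, and a letter can be applied to a vector with $\mu$ operations.
Then the output has $O(N^2)$ entries and is computable with $O(N^\omega+N\mu)$ operations.
\end{theorem}
\begin{proof}
Write $\bar w$ for the reversal of $w$.
By symmetry, $\langle\alpha M(v),\alpha M(w)\rangle=s(v\bar w)$.
Suppose that a second automaton has the same series.
A linear combination of vectors vanishes exactly when its squared norm does.
So $\alpha M(w)\mapsto\alpha'M'(w)$ extends to a linear isometry of the forward spaces that commutes with the letters.
By induction, it maps each $U_t$ to $U_t'$ row by row, and the outputs coincide.

Conversely, let $U$ be the stack of all $U_t$.
Then $UU^\top$ is block diagonal with blocks $\Gamma_t$, and $UM(a)U^\top$ is block tridiagonal with blocks $X_{t,a}$, $Y_{t,a}$, and $Y_{t,a}^\top$.
The output therefore determines
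\[
\widehat M(a)=UM(a)U^\top(UU^\top)^{-1},\qquad\text{which satisfies}\quad \widehat M(a)U=UM(a).
\]
As $\alpha=e_1U$, we recover $s(w)=e_1\widehat M(w)\,UU^\top e_1^\top$.

For the bounds, let $d_t$ be the number of rows of $U_t$, so that $\sum_td_t\le N$.
Put $d=d_{t-1}+d_t$.
Iteration $t$ outputs $O(d^2)$ numbers and applies letters to $O(d_t)$ vectors.
It also forms a constant number of products in which one dimension is $N$ and the other two are $O(d)$.
Cutting them into square blocks takes $O(Nd^{\omega-1})$ operations.
One more such product gives the Gram matrix $\Gamma$ of the stack.

From $\Gamma$ we find the set $I$ of selected rows, together with $\Gamma_{II}^{-1}=\Gamma_{t+1}^{-1}$, by the usual block recursion.
A single row is selected if its norm is non-zero.
Otherwise, split the rows into halves, solve the first half to obtain $I_1$, and let $K$ index the second half.
The Schur complement
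\[
\Gamma_{KK}-\Gamma_{KI_1}\Gamma_{I_1I_1}^{-1}\Gamma_{I_1K}
\]
is the Gram matrix of the second half after projecting out the first.
Solving it gives the rest of $I$, and the block inversion formula gives $\Gamma_{II}^{-1}$.
The cost for $j$ rows obeys $T(j)\le2T(\lceil j/2\rceil)+O(j^\omega)$, so it is $O(d^\omega)$ here.
Since $\omega-1\ge1$, we have $\sum_t(d_{t-1}+d_t)^{\omega-1}\le(2N)^{\omega-1}$, and the bounds follow.
\qed\end{proof}

\paragraph{Proof of Theorem~\ref{thm:canon}.}
Let $\mathcal I(G)$ consist of $n$, the code $\pi(G)$ cut into words of $O(\log n)$ bits, and the output of Algorithm~\ref{alg:canon} on the relevant automaton.
Correctness follows from Propositions~\ref{prop:walk} and~\ref{prop:hom} and Theorem~\ref{thm:general}.
We have $N=O(n^k)$, and $N\mu=O(n^{2k+\omega-2})$ by Lemma~\ref{lem:apply}.
This is $O(n^{\omega k})$, because $\omega k-(2k+\omega-2)=(\omega-2)(k-1)\ge0$.

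We also check the length of the numbers.
By Lemma~\ref{lem:levels}, a row of $U_t$ is obtained by projecting a vector $\alpha M(w)$ away from at most $N$ others, all with entries of $O(N\log n)$ bits.
By Cramer's rule, it is an integer vector divided by one Gram determinant, and these integers have $O(N^2\log n)$ bits.
The same bound follows for the output.
The block recursion meets only Gram matrices of such projections and inverses of their submatrices.
Bilinear multiplication of these matrices keeps the length polynomial.
\qed

\section{Short Canonical Forms from a Random Seed}\label{sec:seed}

In this section, we replace the basis computation by evaluating a polynomial.

\restate{thm:seed}{\ThmSeed}

Let $N=kn^k$, which bounds the number of states of both automata.
Extend $\Sigma$ by a blank letter whose matrix is the identity, and define
\[
\Phi_G(x)=\alpha\prod_{i=1}^{2N}\Big(\sum_{a}x_{i,a}M(a)\Big)\alpha^\top ,
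\]
where the product is taken in increasing order of $i$.
The coefficient of $\prod_ix_{i,a_i}$ is the value of the series on $a_1\cdots a_{2N}$ with the blanks removed.
By Lemma~\ref{lem:short}, $\Phi_G=\Phi_H$ if and only if the two series are equal.

\paragraph{Proof of Theorem~\ref{thm:seed}.}
(i) The seed consists of a uniform prime $p$ between $n^{k+3}$ and $2n^{k+3}$ and independent uniform values $x_{i,a}\in\mathbb F_p$.
Read $\pi(G)$ as an integer after prefixing the digit $1$, and let $f(G)$ be the pair $(\pi(G),\Phi_G(x))$ modulo $p$.
Equivalent graphs receive the same value.

If $G$ and $H$ are inequivalent, then $\pi(G)-\pi(H)$ or some coefficient of $\Phi_G-\Phi_H$ is a non-zero integer of $O(n^{k+1}\log n)$ bits.
It has $O(n^{k+1})$ prime divisors above $n$, while $p$ is drawn from $\Omega(n^{k+3}/\log n)$ primes.
So it vanishes modulo $p$ with probability $O(n^{-2}\log n)$.
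A non-zero polynomial of degree $2N$ over $\mathbb F_p$ vanishes at $x$ with probability at most $2N/p=O(n^{-3})$~\cite{Sch80}.
The total error is at most $1/n$ for large $n$.

Evaluating $\Phi_G(x)$ from left to right applies $O(N)$ letters to a vector.
A bilinear algorithm has finitely many rational constants, so Lemma~\ref{lem:apply} holds modulo every large prime.
This gives the running time.

(ii) Let $g(G)$ consist of $\lceil n^2/\log_2n\rceil$ independent copies of $f(G)$.
A fixed inequivalent pair escapes all of them with probability at most $2^{-n^2}$.
There are at most $2^{n^2-n}$ pairs of graphs on $[n]$, and the union bound applies.

For the last claim, let $m=\lfloor n/3\rfloor$ and take any graph $X$ on $[m]$.
Add $n-m$ vertices and join each $i\in[m]$ to the first $m+i-\deg_X(i)$ of them.
Then $i$ is the only vertex of degree $m+i$.
Walks of length two reveal which degrees are joined by an edge, and hence determine $X$.
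So do the homomorphism counts from double stars, which have pathwidth one.
Indeed, these are the sums of $\deg(u)^a\deg(v)^b$ over adjacent pairs $(u,v)$ for $a,b\ge0$, and Vandermonde matrices are invertible.
Each equivalence thus has at least $2^{\binom m2}$ classes.
\qed

\section{Graph Recognition by Long Walks}\label{sec:length}

In this section, we build two graphs that can be told apart only by running a counter with $k$ digits through all of its values.

\restate{thm:length}{\ThmLength}

\subsection{Patterns and caterpillars}

A \emph{pattern} has vertices, \emph{adjacency edges}, and \emph{equality edges}.
A homomorphism from a pattern to a graph must send the ends of an adjacency edge to adjacent vertices and the ends of an equality edge to the same vertex.
Put $R=2^{k+h}$.
The following notion relaxes the caterpillar decompositions of~\cite{Cer26}.

\begin{definition}
A \emph{caterpillar} is a pattern with a non-empty vertex set called the \emph{spine} and a sweep of the spine.
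The components left after removing the spine are the \emph{legs}.
We require:
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item Every edge within the spine lies in a bag.
\item For every leg, some bag of size at most $k$ contains all its outside neighbors.
\item Every path within a leg has fewer than $R$ vertices.
\end{enumerate}
\end{definition}

Every graph in $\Pk$ is a caterpillar without legs.

\begin{proposition}\label{prop:cat}
Fix $n$ and a walk color of length $t$.
On $n$-vertex graphs $G$, the number of walks of this color is a fixed linear combination of numbers $\hom(F,G)$, where each $F$ is a caterpillar with at most $t$ spine vertices.
\end{proposition}

\subsection{Walls and their graphs}

Let $\Lambda=2(k+2)(2R+1)$ and $m\ge1$.
For $i\in[k]$ and $0\le j\le m$, the \emph{wall} $W_{i,j}$ is a grid with $i$ rows and $\Lambda$ columns.
The walls are disjoint, and we call their vertices \emph{nodes}.
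Every grid edge is a variable over $\mathbb F_2$.
There are further variables, called \emph{ports}: one variable $y_{i,j}$ for each $i\in[k]$ and $j\in[m]$, and two $i$-tuples $\vec a_i,\vec b_i$ for each $1\le i<k$.
The tuples $\vec a_0,\vec b_0,\vec a_k,\vec b_k$ are empty.
Define
\[
\In(W_{i,j})=\begin{cases}\vec a_i& j=0,\\ \vec b_{i-1}\,y_{i,j}& j>0,\end{cases}
\qquad
\Out(W_{i,j})=\begin{cases}\vec a_{i-1}\,y_{i,j+1}& j<m,\\ \vec b_i& j=m.\end{cases}
\]
The \emph{scope} $\sigma(v)$ of a node contains the grid edges at $v$.
The scope of the first node in row $r$ of $W$ also contains the $r$-th entry of $\In(W)$, and that of the last node contains the $r$-th entry of $\Out(W)$, if these entries exist.
Scopes have between one and four elements, and distinct nodes share at most one variable.

Informally, to get from $W_{i,j-1}$ to $W_{i,j}$, row $i$ waits at $y_{i,j}$ while the other rows travel from $\vec a_{i-1}$ to $\vec b_{i-1}$ through all the narrower walls.

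Fix a node $v^*$ of $W_{k,m}$.
For $\theta\in\{0,1\}$, the graph $G_\theta$ has a vertex $(v,z)$ \emph{over} $v$ for each $z\in\mathbb F_2^{\sigma(v)}$ whose sum is $\theta$ if $v=v^*$, and $0$ otherwise.
Two vertices are adjacent if they lie over distinct nodes that share a variable and they agree on that variable.
Both graphs have the same number $n_0\le4k(k+1)\Lambda(m+1)$ of vertices so far.

Next we make the nodes recognizable by degrees.
If $v'\ne v$ shares a variable with $v$ and $|\sigma(v')|\ge2$, then $(v,z)$ has exactly $2^{|\sigma(v')|-2}$ neighbors over $v'$.
Scopes of size one occur only for $k=1$, at the two extreme nodes, and no node shares a variable with both.
Hence $(v,z)$ has degree $d(v)$ or $d(v)+1$, for some $d(v)\le n_0$ independent of $z$ and $\theta$.
Enumerate the nodes as $v_1,v_2,\dots$, and let $n\ge4n_0$.
Add $n-n_0$ vertices called \emph{pads}, and join every vertex over $v_i$ to the first $n_0+2i-d(v_i)$ pads.
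Now vertices over $v_i$ have degree $n_0+2i$ or $n_0+2i+1$, and pads have degree at most $n_0$.

From here on, each pad also counts as a node, with empty scope and one vertex over it.
Two distinct nodes are \emph{adjacent} if they share a variable, or if one is a pad joined to the vertices over the other.

A \emph{placement} of a pattern $F$ is a homomorphism $\varphi$ from $F$ to this graph of nodes.
Every homomorphism $F\to G_\theta$ lies over exactly one placement.
Those over $\varphi$ are the solutions of the following system, in the unknowns $z_{f,x}$ for $f\in V(F)$ and $x\in\sigma(\varphi(f))$:
\begin{align}
\textstyle\sum_xz_{f,x}&=\theta\cdot[\varphi(f)=v^*]&&\text{for each vertex }f,\label{eq:vertex}\\
z_{f,x}+z_{f',x}&=0&&\text{for each edge }ff'\text{ and }x\in\sigma(\varphi(f))\cap\sigma(\varphi(f')).\label{eq:edge}
\end{align}
For $\theta=0$ the system is homogeneous.
For $\theta=1$ it has either the same number of solutions or none.
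Therefore
\begin{equation}\label{eq:crit}
\hom(F,G_0)\ne\hom(F,G_1)\iff\text{for some $\varphi$, the system for $\theta=1$ is unsolvable.}
\end{equation}

\begin{lemma}\label{lem:sep}
The graphs $G_0$ and $G_1$ are not $\Pk$-equivalent.
Moreover, some walk color occurs in $G_0$ and not in $G_1$, even when deleted positions are not recorded.
\end{lemma}
\begin{proof}
Let $\mathbf s_0$ be the empty sequence, and let
\[
\mathbf s_i=W_{i,0},\ \mathbf s_{i-1},\ W_{i,1},\ \mathbf s_{i-1},\ \dots,\ \mathbf s_{i-1},\ W_{i,m}.
\]
Take a fresh copy of each term of $\mathbf s_k$.
Join the last vertex of row $r$ in each copy to the first vertex of row $r$ in the next copy that has at least $r$ rows, if there is one.
Call the result $F$, and let $\varphi$ send each vertex to the node it copies.

Each new edge joins copies of two nodes with a common port.
This follows by induction on $i$.
In $\mathbf s_i$, row $i$ passes from $W_{i,j-1}$ to $W_{i,j}$ through $y_{i,j}$, and the rows $r<i$ enter each $\mathbf s_{i-1}$ through $\vec a_{i-1}$ and leave it through $\vec b_{i-1}$.
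So $\varphi$ is a placement, and the edges at $f$ correspond bijectively to the variables in $\sigma(\varphi(f))$.
Exactly one vertex is placed on $v^*$.
For $\theta=1$, adding all equations \eqref{eq:vertex} and \eqref{eq:edge} gives $0=1$.

Go through $F$ copy by copy, column by column, and from top to bottom.
Append the vertices of the first column.
After that, append each vertex and then delete its predecessor in its row.
This is a $k$-simplicial walk in $F$ that introduces each vertex once and covers every edge.
Hence $F\in\Pk$, and \eqref{eq:crit} gives the first claim.

The map $\varphi$ is injective on every tuple of this walk.
So the zero solution carries it to a simplicial walk in $G_0$.
Suppose that a walk in $G_1$ has the same sequence of tuple colors.
Colors determine degrees, so corresponding tuples of length at most $k$ lie over the same nodes.
Each passage through a $(k+1)$-tuple replaces one of these $k$ distinct nodes by a new one, which identifies the deleted position.
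The walk in $G_1$ thus assigns to every $f\in V(F)$ a vertex over $\varphi(f)$.
By the atomic types, this assignment is a homomorphism, which is impossible.
\qed\end{proof}

\subsection{A token game}

The \emph{tokens} are the ports, each of weight $1$, and one token $w_{i,j}$ of weight $i$ for each wall $W_{i,j}$.
Reading tuples as sets, this wall has the two \emph{rules}
\[
\lambda_{i,j}=\{w_{i,j}\}\cup\In(W_{i,j}),\qquad\rho_{i,j}=\{w_{i,j}\}\cup\Out(W_{i,j}).
\]
Let $\Delta_i$ be the graph on the token sets of total weight at most $i$ in which two sets are adjacent if their symmetric difference is a rule of a wall with at most $i$ rows.

\begin{lemma}\label{lem:counter}
A closed walk in $\Delta_k$ that uses the rule $\rho_{k,m}$ an odd number of times has at least $m^k$ edges.
\end{lemma}
\begin{proof}
A vertex of $\Delta_i$ that contains $w_{i,j}$ equals $\{w_{i,j}\}$.
So each rule of $W_{i,j}$ gives exactly one edge of $\Delta_i$.
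These two edges join $\{w_{i,j}\}$ to $\In(W_{i,j})$ and to $\Out(W_{i,j})$.
There are no other edges at $\{w_{i,j}\}$, since any other rule would add weight.
Call the edges of $\lambda_{i,0}$ and $\rho_{i,m}$ \emph{outer}.

Rules of narrower walls contain no $w_{i,j}$ and no $y_{i,j}$.
Consider a walk in $\Delta_i$ that starts at some $\{w_{i,j}\}$ and avoids the outer edges.
At all times it holds exactly one token of the list
\[
w_{i,0},\ y_{i,1},\ w_{i,1},\ \dots,\ y_{i,m},\ w_{i,m},
\]
and an edge can replace this token only by a neighbor in the list.

\smallskip\noindent\emph{Claim. A walk in $\Delta_i$ from $\{w_{i,0}\}$ to $\{w_{i,m}\}$ without outer edges has at least $m^i$ edges.}

For $i=1$ it has at least $2m$ edges.
Let $i>1$.
For each $j\in[m]$, the walk has a segment from $\vec a_{i-1}\cup\{y_{i,j}\}$ to $\vec b_{i-1}\cup\{y_{i,j}\}$ that uses only rules of narrower walls.
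Dropping $y_{i,j}$ gives a walk from $\vec a_{i-1}$ to $\vec b_{i-1}$ in $\Delta_{i-1}$.
Both of these sets have the full weight $i-1$, so a rule that applies to one of them must intersect it.
They are therefore leaves of $\Delta_{i-1}$, attached by the outer edges to $\{w_{i-1,0}\}$ and $\{w_{i-1,m}\}$.
By induction, each of the $m$ disjoint segments has at least $m^{i-1}$ edges.
This proves the claim.

\smallskip
In $\Delta_k$, both outer edges end in $\emptyset$.
The edges that a closed walk uses an odd number of times decompose into cycles, and one of these cycles contains the edge of $\rho_{k,m}$.
Follow it from $\{w_{k,m}\}$ away from $\emptyset$.
It cannot return to $\emptyset$ without an outer edge, so it first reaches $\{w_{k,0}\}$, and the claim applies.
\qed\end{proof}

\subsection{From caterpillars to the game}

For sets of nodes $S$ and $P$, write $\partial S=\bigoplus_{v\in S}\sigma(v)$ and $\sigma(P)=\bigcup_{v\in P}\sigma(v)$.
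Suppose that $\partial S\subseteq\sigma(P)$.
A grid edge lies in the scopes of its two ends only.
So if exactly one of its ends is in $S$, then one of its ends is in $P$.
In particular, a column that avoids $P$ is contained in $S$ or disjoint from $S$.

Choose in every wall a \emph{left probe} and a \emph{right probe}: one column in each half of the wall, both avoiding $P$.
The \emph{reading} of $S$ is the symmetric difference of the rules $\lambda_{i,j}$ for the left probes contained in $S$ and the rules $\rho_{i,j}$ for the right probes contained in $S$.

\begin{lemma}\label{lem:reading}
If $\partial S\subseteq\sigma(P)$, then every reading of $S$ has weight at most $|P|$.
\end{lemma}
\begin{proof}
Removing the probes cuts each row into a middle segment and two possibly empty outer segments.
We find, for each token of the reading, as many nodes of $P$ as its weight.

If $w_{i,j}$ is in the reading, then exactly one probe of $W_{i,j}$ is contained in $S$.
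Each of the $i$ middle segments of this wall then contains a node of $P$.

Let a port $x$ be in the reading, and consider the row ends that carry $x$.
For an odd number of them, the probe on that side is contained in $S$.
If $x\in\partial S$, then one of these end nodes is in $P$.
Otherwise, an even number of the end nodes are in $S$, so one of them differs from its probe in membership in $S$.
In both cases, $P$ meets an outer segment whose end carries $x$.

Different tokens have been charged to disjoint segments.
\qed\end{proof}

\begin{lemma}\label{lem:spine}
If a caterpillar $F$ with $s$ spine vertices satisfies $\hom(F,G_0)\ne\hom(F,G_1)$, then $2s\ge m^k$.
\end{lemma}
\begin{proof}
By \eqref{eq:crit}, there is a placement $\varphi$ for which some of the equations \eqref{eq:vertex} and \eqref{eq:edge} with $\theta=1$ add up to $0=1$.
Let $Z$ be the set of vertices whose equation \eqref{eq:vertex} is used.
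For an edge $e$, let $\xi(e)$ be the set of variables $x$ whose equation \eqref{eq:edge} is used.
All unknowns cancel, so $\bigoplus_{e\ni f}\xi(e)$ equals $\sigma(\varphi(f))$ for $f\in Z$ and is empty for $f\notin Z$.

For $U\subseteq V(F)$, let $S(U)$ be the set of nodes with an odd number of preimages in $U\cap Z$.
Comparing right-hand sides gives $v^*\in S(V(F))$.
Summing the previous identity over $f\in U$ gives
\begin{equation}\label{eq:boundary}
\partial S(U)=\bigoplus_{e\text{ leaves }U}\xi(e).
\end{equation}
Hence $\partial S(U)\subseteq\sigma(\varphi(\beta))$ whenever all edges that leave $U$ and have $\xi(e)\ne\emptyset$ end in the set $\beta$.

Call column $j$ of a wall \emph{clear for $\beta$} if $R<j\le\Lambda-R$ and no node of $\varphi(\beta)$ lies in this wall within $R$ columns of $j$.
If $|\beta|\le k+1$, then each half of each wall has a clear column, because $R+(k+1)(2R+1)<\Lambda/2$.

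\smallskip\noindent\emph{Claim. If the outside neighbors of a leg $K$ lie in $\beta$, then $S(K)$ avoids all columns clear for $\beta$.}

Split $K$ into its components with respect to the edges with $\xi(e)\neq\emptyset$.
It suffices to treat one such component $K'$.
Suppose that $S(K')$ meets a clear column $j$.
The ends of an edge with $\xi(e)\ne\emptyset$ are placed on nodes that share a variable.
Away from the first and last columns, such nodes are equal or neighbors in the grid.
By (K3), all of $\varphi(K')$ lies in the same wall, within $R-2$ columns of $j$.
Take a rightmost node of $S(K')$.
The grid edge to its right belongs to $\partial S(K')$, and so to $\sigma(\varphi(\beta))$ by \eqref{eq:boundary}.
This contradicts the clearness of $j$ and proves the claim.

\smallskip
Call an index $i$ of the sweep \emph{small} if $|\beta_i|\le k$.
By (K2), we can assign every leg to a small index $i>0$ such that $\beta_i$ contains its outside neighbors.
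For small $i$, let $U_i$ consist of the spine vertices that have left the bags by time $i$ and of the legs assigned to indices up to $i$.
Then $U_0=\emptyset$ and $U_{2s}=V(F)$, and every edge leaving $U_i$ ends in $\beta_i$.
We maintain probes that are clear for $\beta_i$ and follow the reading of $S(U_i)$.
Initially it is empty.

Let $i<i'$ be consecutive small indices, and put $\beta=\beta_i\cup\dots\cup\beta_{i'}$.
Then $|\beta|\le k+1$, and at most one vertex of $\beta$ is not in $\beta_i$.
If there is such a vertex and it is placed in a wall, move the two probes of that wall, one after the other, to columns clear for $\beta$.
Each move leaves the reading unchanged or applies one rule.
All probes avoid $\varphi(\beta_i)$ throughout, so by Lemma~\ref{lem:reading} the readings have weight at most $k$.

Now every probe is clear for $\beta$.
The set $U_{i'}\setminus U_i$ consists of at most one vertex of $\beta$ and of legs attached to $\beta$.
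By the claim, $S(U_i)$ and $S(U_{i'})$ agree on every probe, and we pass from $i$ to $i'$ without changing the reading.

Each spine vertex enters once, so the readings form a walk in $\Delta_k$ with at most $2s$ edges.
At the end, $\partial S(V(F))=\emptyset$.
The last reading is therefore empty by Lemma~\ref{lem:reading}, and the walk is closed.
Moreover, $S(V(F))$ contains $v^*$ and hence the whole wall $W_{k,m}$.
The right probe of this wall started outside the set and ends inside it, so $\rho_{k,m}$ was applied an odd number of times.
Lemma~\ref{lem:counter} gives $2s\ge m^k$.
\qed\end{proof}

\paragraph{Proof of Theorem~\ref{thm:length}.}
Part (i) follows from Lemma~\ref{lem:short} and Propositions~\ref{prop:walk} and~\ref{prop:hom}.
For (ii), choose the largest $m$ with $16k(k+1)\Lambda(m+1)\le n$.
Then $n\ge4n_0$ and $m=\Omega(n)$.
The graphs $G_0$ and $G_1$ are inequivalent in both senses by Lemma~\ref{lem:sep}.
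By Lemma~\ref{lem:spine}, they agree on all graphs in $\Pk$ with fewer than $m^k/2$ vertices.
By Proposition~\ref{prop:cat}, they also agree on all walk colors of length less than $m^k/2$.
Omitting the deleted positions only merges colors, so the agreement persists under that convention.
\qed

\section{Conclusion}

Symmetric transition matrices allow each level of the forward space to be computed from the two before it.
This lowers the exponent of deterministic canonization from $3k$ to $\omega k$.
A random seed lowers it to $2k+O(1)$ and gives representations of optimal size.
The lower bound shows that the walks, and the graphs of pathwidth $k$, behind these algorithms cannot be shortened by more than a constant factor.

Two questions remain.
We do not know how to choose the seed of Theorem~\ref{thm:seed}(ii) explicitly, or how to reach time $n^{2k+O(1)}$ deterministically by other means.
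Also, for $k=1$ our algorithms are correct but multiply the adjacency matrix by up to order $n$ vectors in sequence, so they do not improve on cubic time for dense graphs.

\begin{thebibliography}{99}
\bibitem{Adl78} L. Adleman. Two theorems on random polynomial time. FOCS 1978.
\bibitem{Ber12} C. Berkholz. On the complexity of finding narrow proofs. FOCS 2012.
\bibitem{BG15} C. Berkholz, M. Grohe. Limitations of algebraic approaches to graph isomorphism testing. ICALP 2015.
\bibitem{CFI92} J.-Y. Cai, M. F\"urer, N. Immerman. An optimal lower bound on the number of variables for graph identification. Combinatorica 12(4), 1992.
\bibitem{Cer26} M. \v{C}ern\'y. On numbers of simplicial walks and equivalent canonizations for graph recognition. LATIN 2026; improved version arXiv:2601.09506.
\bibitem{CS26} M. \v{C}ern\'y, T. Seppelt. Homomorphism indistinguishability, multiplicity automata equivalence, and polynomial identity testing. STACS 2026; arXiv:2512.13058.
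\bibitem{DGR18} H. Dell, M. Grohe, G. Rattan. Lov\'asz meets Weisfeiler and Leman. ICALP 2018.
\bibitem{DLSW26} M. L. Do\u{g}an, V. Lysikov, K. Sakabe, M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.
\bibitem{DN26} S. D\"oring, D. Neuen. The classical Weisfeiler-Leman algorithm stabilizes in $O(n)$ rounds. arXiv:2609.17364, 2026.
\bibitem{Dvo10} Z. Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. J. Graph Theory 64(4), 2010.
\bibitem{GU77} G. H. Golub, R. Underwood. The block Lanczos method for computing eigenvalues. In Mathematical Software III, Academic Press, 1977.
\bibitem{GLN23} M. Grohe, M. Lichter, D. Neuen. The iteration number of the Weisfeiler-Leman algorithm. LICS 2023.
\bibitem{GLNS25} M. Grohe, M. Lichter, D. Neuen, P. Schweitzer. Compressing CFI graphs and lower bounds for the Weisfeiler-Leman refinements. J. ACM, 2025.
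\bibitem{GRS22} M. Grohe, G. Rattan, T. Seppelt. Homomorphism tensors and linear equations. ICALP 2022.
\bibitem{KMOWW13} S. Kiefer, A. Murawski, J. Ouaknine, B. Wachter, J. Worrell. On the complexity of equivalence and minimisation for $\mathbb Q$-weighted automata. Log. Methods Comput. Sci. 9(1), 2013.
\bibitem{KW14} S. Kiefer, B. Wachter. Stability and complexity of minimising probabilistic automata. ICALP 2014.
\bibitem{Lan50} C. Lanczos. An iteration method for the solution of the eigenvalue problem of linear differential and integral operators. J. Res. Nat. Bur. Standards 45, 1950.
\bibitem{LV26} M. Lichter, H. Vinall-Smeeth. An almost-tight size lower bound for bounded treewidth homomorphism-distinguishability. arXiv:2611.03579, 2026.
\bibitem{Lov67} L. Lov\'asz. Operations with structures. Acta Math. Acad. Sci. Hungar. 18, 1967.
\bibitem{MS24} Y. Montacute, N. Shah. The pebble-relation comonad in finite model theory. Log. Methods Comput. Sci. 20(2), 2024.
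\bibitem{OAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{Rob22} D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. J. Combin. Theory Ser. B, 2026; arXiv:2206.10321.
\bibitem{Sch80} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. J. ACM 27(4), 1980.
\bibitem{Sep24} T. Seppelt. An algorithmic meta theorem for homomorphism indistinguishability. MFCS 2024.
\end{thebibliography}

\appendix

\section{Proofs of Propositions~\ref{prop:colors}, \ref{prop:walk}, and~\ref{prop:hom}}

\paragraph{Proof of Proposition~\ref{prop:colors}.}
(i) Since $k+h-\ell\ge1$, the color contains the atomic type of the padded tuple and the multiset of the atomic types of its extensions by one vertex.

(ii) We show by induction on $r$ that $\chi^r(\vec u)$ determines $\chi^r(\vec u\circ\gamma)$ for $\vec u\in V(G)^k$ and any map $\gamma\colon[k]\to[k]$.
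This is clear for $r=0$.
For the step, fix $p\in[k]$ and choose $q\in[k]$ different from all $\gamma(j)$ with $j\ne p$.
Then $(\vec u\circ\gamma)[p\mapsto v]=\vec u[q\mapsto v]\circ\gamma'$, where $\gamma'(p)=q$ and $\gamma'$ agrees with $\gamma$ elsewhere.
So the element that $v$ contributes to the multiset of $\vec u\circ\gamma$ is a function of the element it contributes to that of $\vec u$.
Rearranging a tuple before padding is a special case of such a map $\gamma$.

(iii) Run $k+h-1$ rounds of $k$-WL, naming colors by integers.
Keep only the colors of the palette and, recursively, the colors mentioned in their definitions.
For $r=0,1,\dots$, rewrite the kept colors of round $r$ using the new names of round $r-1$, sort each multiset, sort the colors lexicographically, and rename them by rank.
The code lists the resulting definitions and flags the members of the palette, which we number in this order.
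The code depends only on the palette and determines it.
Each round has at most $n^k$ colors, each described by $O(n)$ names, which gives the bounds.
\qed

\paragraph{Proof of Proposition~\ref{prop:walk}.}
The palette consists of the last colors of the walks of length at most $k$ that only append.
So we may assume that the two graphs have the same palette.
Let $\Pi_c$ be the diagonal indicator matrix of the color $c$.
Each $\Pi_c$ is a polynomial in $C$, while $C$ and the identity are linear combinations of the $\Pi_c$.
All coefficients depend only on the palette.
A \emph{run count} with $t$ steps is a number
\[
\alpha\,\Pi_{c_0}M_1\Pi_{c_1}\cdots M_t\Pi_{c_t}\,\alpha^\top ,
\]
where the $M_i$ are letters other than $C$.
The series thus determines all run counts, and its values on words of length $t$ are determined by the run counts with at most $t$ steps.

\emph{Walks determine run counts.}
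A run count is the number of sequences $\vec u^0,\dots,\vec u^t$ of states with the colors $c_i$ in which consecutive states are related by $M_i$.
Turn such a sequence into a simplicial walk as follows.
Append the entries of $\vec u^0$ one by one, and ignore the swaps.
For $D$, append or delete the vertex concerned.
For $T_0$ and $T_1$, append the new last entry and then delete the old one.
The walk has length at most $k+2t$.
The letters and the colors $c_i$ fix which steps append and which positions are deleted.
They also fix the rearrangement between each $\vec u^i$ and the corresponding tuple of the walk.
Hence the sequence can be recovered from the walk.
By Proposition~\ref{prop:colors}(ii), whether a walk arises in this way depends only on its color.
The run count is therefore a fixed sum of numbers of walks.

\emph{Run counts determine walks.}
Given a walk color that starts with $c$, begin with $\alpha\Pi_c$ and follow its steps.
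Appending to a tuple of length less than $k$ is the letter $D$.
Deleting position $p$ from a tuple of length at most $k$ consists of swapping that entry to the end and applying $D$.
In both cases we then apply the projection to the prescribed color, which also selects the direction of $D$.

It remains to treat a passage from a $k$-tuple $\vec u$ through $\vec uv$ of prescribed atomic type $\tau$.
If the walk ends there or deletes $v$ next, the passage multiplies the count by the number of possible $v$.
This number is determined by $\chi(\vec u)$.
If the walk deletes position $p\le k$, swap that entry to the end and apply $T_0$ or $T_1$, according to the adjacency of $u_p$ and $v$ in $\tau$.
In either case, project to the next prescribed color if there is one.
In the second case, the rest of $\tau$ is determined by the colors before and after the passage, so it holds always or never.
Finally, inserting $\sum_c\Pi_c$ after each swap expresses the number of walks as a fixed linear combination of run counts.
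\qed

\paragraph{Proof of Proposition~\ref{prop:hom}.}
Build $F_w$ letter by letter, starting from $k$ isolated vertices with the labels $1,\dots,k$.
The letter $J_p$ moves label $p$ to a new vertex, and $A_p$ additionally joins the new vertex to the previous holder of the label.
The letter $E_{pq}$ joins the holders of $p$ and $q$.
The letter $L_X$ adds an unlabeled vertex adjacent to the holders of the labels in $X$.
By induction, the entry $\vec u$ of $\alpha M(w)$ counts the homomorphisms $F_w\to G$ that send the labels to $\vec u$.
So $s(w)=\hom(F_w,G)$.
The label holders together with the vertex being added give bags of size at most $k+1$, so $F_w\in\Pk$.

Conversely, let $F\in\Pk$ and order its vertices $f_1,f_2,\dots$ as they enter a sweep that covers all edges.
Call $f_j$ \emph{active after $i$} if $j\le i$ and $f_j$ has a neighbor of index above $i$.
At most $k$ vertices are active after $i$, since they share a bag with $f_{i+1}$.
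We add the vertices in order, keeping all active vertices labeled.
If $f_i$ is not active after $i$, add it by a letter $L_X$.
Otherwise, the holder of some label $p$ is not active after $i$.
Move this label to $f_i$ by $A_p$ or $J_p$, according to whether its holder is adjacent to $f_i$, and add the other edges to earlier vertices by letters $E_{pq}$.
The resulting $F_w$ is $F$ with $k$ extra isolated vertices, so $s(w)=n^k\hom(F,G)$.
\qed

\section{Proof of Proposition~\ref{prop:cat}}

We use the interpolation argument of Dvo\v{r}\'ak~\cite{Dvo10}.
Consider a pattern with $k$ labeled vertices whose unlabeled part has no path on $2^r$ vertices.
It defines the function of $(G,\vec u)$ that counts the homomorphisms to $G$ sending the labels to $\vec u\in V(G)^k$.
Call a function \emph{$r$-definable} if, on $n$-vertex graphs, it is a linear combination of such functions.
Gluing patterns at their labels shows that $r$-definable functions are closed under products.

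We claim that the indicator of every color of round $r$ is $r$-definable.
The indicator of an atomic type is a polynomial in the indicators of $u_p=u_q$ and $u_pu_q\in E(G)$, which settles $r=0$.
Let $c$ be a color of round $r+1$ in some $n$-vertex graph, and let $z$ be an element of its multiset.
The number of vertices $v$ that contribute $z$ is a sum over $v$ of a product of the indicator of an atomic type and $k$ functions that are $r$-definable.
This number is $(r+1)$-definable, since a path through the new unlabeled vertex has at most $2(2^r-1)+1<2^{r+1}$ vertices.
It takes values in $\{0,\dots,n\}$, so the indicator that it equals the multiplicity of $z$ in $c$ is a polynomial in it.
Multiplying these indicators over all $z$, and by the indicator of the first component of $c$, proves the claim.

Now fix a walk color of length $t$.
Take one spine vertex for the initial vertex and one for each appending step.
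The recorded positions specify which spine vertices form each tuple.
These tuples, followed by deletions down to the empty set, give a sweep.
The walks of the given color correspond to the maps from the spine to $V(G)$ under which every tuple has its prescribed color.
Their number is thus a sum over all such maps of a product of color indicators, one for each tuple.

Expand each indicator by the claim.
A tuple of length $k+1$ contributes only edges inside its bag.
A shorter tuple contributes edges inside its bag and legs attached to that bag, and these legs satisfy (K3) because $k+h-\ell<k+h$.
Padding may create loops; we discard equality loops, and terms with an adjacency loop are zero.
Every remaining term is a multiple of $\hom(F,G)$ for a caterpillar $F$ with at most $t$ spine vertices.
The argument does not use that the entries of a tuple are distinct, so it also covers the tuples with repetitions that occur in SW.
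\qed

\end{document}
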